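\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{\bf Unique tensor factorization and cancellation for vertex operator algebras of CFT type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Krull--Schmidt theorem for tensor products of vertex operator
algebras. Let $V$ be a vertex operator algebra of CFT type. We do not assume
that $V$ is simple, unitary or finitely generated. Then $V$ is a tensor
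product of finitely many tensor-indecomposable subalgebras, and any two such
factorizations are conjugate under a grading-preserving automorphism of the
vertex algebra $V$. If $L(1)V_{(1)}=0$, the automorphism can be chosen to fix
the conformal element. Thus the isomorphism classes of these vertex operator
algebras form a free commutative monoid, and tensor factors can be cancelled.
We show by examples that this last conclusion fails without a condition on
$L(1)$. The automorphisms are products of exponentials of operators which are
quadratic in the modes of weight-one elements with vanishing zero modes.
\end{abstract}

\section{Introduction}

Tensor products of vertex operator algebras were introduced by Frenkel, Huang
and Lepowsky \cite{FHL}. In a classification problem one would like to
consider only algebras which are not nontrivial tensor products, and one then
needs to know whether these building blocks are determined by their product.
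In particular, does $U\otimes V\cong U\otimes V'$ imply $V\cong V'$? In this
paper we answer both questions for vertex operator algebras of CFT type, that
is, those with $V_{(0)}=\C\one$ and $V_{(n)}=0$ for $n<0$.

The corresponding questions have been studied for several related structures.
A positive-definite lattice is uniquely an orthogonal sum of indecomposable
ones, by a theorem of Eichler and Kneser (see \cite{K}). Cancellation for
products of analytic space germs is due to Hauser and M\"uller \cite{HM}.
Decompositions of vertex operator algebras into direct sums were treated by
Dong and Mason \cite{DM}. The results closest to ours are the uniqueness
theorems for orthogonal decompositions of Lie algebras with nondegenerate
invariant forms, due to Astrakhantsev \cite{A} and to Figueroa-O'Farrill and
Stanciu \cite{FS}. These bear on vertex operator algebras generated in weight
one, a class studied by Lian \cite{Lia}. It is also classical that a Heisenberg
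subalgebra whose zero modes vanish is a tensor factor (see
\cite[Theorem 1.7.3]{FLM}). We know of no treatment of general vertex operator
algebras in the literature.

The difficulty is that the factors are not unique as subalgebras, so that one
has to construct automorphisms of an algebra about which almost nothing is
assumed. Suppose that $V=A\otimes B=C\otimes D$. The obstruction to a common
refinement is the component in $A_{(1)}\otimes B_{(1)}$ of the conformal
element of $C$. This component can be nonzero even when $V$ has no Heisenberg
factor. Moreover, when the bilinear form on $V_{(1)}$ is degenerate, the
component need not be detected by its action on $V_{(1)}$.

Let $\z$ be the space of weight-one elements whose zero modes vanish on $V$.
After splitting off the Heisenberg factors, we prove that the obstruction lies
in $\z\otimes\z$ and that it can be removed by an automorphism. For this
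purpose we associate an operator $X_{\tau}$ on $V$ to each skew-symmetric
tensor $\tau$ over the center of the Lie algebra $V_{(1)}$. These operators
fail to be derivations by terms involving zero modes. We use them before we
know that they are derivations, and we then show by induction on the weight
that the error terms vanish. The series appearing in the error terms is the
exponent in Li's operator $\Delta(h,x)$ \cite{Li2}. Its commutator with vertex
operators was computed by Huang \cite[Section 4]{Hu}, and our Proposition
\ref{comm} is a quadratic analogue of that computation.

Our main result, Theorem \ref{main}, says that the indecomposable factors of
$V$ are always unique as graded vertex algebras. They are unique as vertex
operator algebras if $L(1)\z=0$, and in particular if $L(1)V_{(1)}=0$. As
consequences we obtain cancellation, uniqueness of tensor roots and a
description of the automorphism group of a tensor product. Free bosons with
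background charges show that the condition on $L(1)$ cannot be dropped. We do
not treat superalgebras or algebras which are not of CFT type.

Section 2 contains the definitions and a first constraint on a pair of
factorizations. The operators $X_{\tau}$ are studied in Section 3. In
Section 4 we construct common refinements when $\z$ is isotropic. The main
theorem, its consequences and the examples are in Section 5.

\section{Factorizations and weight-one elements}

Throughout, $(V,Y,\one,\omega)$ is a vertex operator algebra of CFT type over
$\C$. Its weight spaces $V_{(n)}$ are finite dimensional. We write
$Y(v,x)=\sum_{n}Y_{n}(v)x^{-n-1}$ and $\N=\{0,1,2,\dots\}$. For $u\in V_{(1)}$
and $e\in V_{(2)}$ we put
\[
u(n)=Y_{n}(u),\qquad L_{e}(m)=Y_{m+1}(e),\qquad P_{e}=L_{e}(0)|_{V_{(1)}}.
\]
The space $V_{(1)}$ is a Lie algebra with bracket $u(0)u'$. It has a symmetric
bilinear form, possibly degenerate, given by $u(1)u'=\langle u,u'\rangle\one$,
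and
\begin{equation}\label{affine}
[u(m),u'(n)]=(u(0)u')(m+n)+m\langle u,u'\rangle\delta_{m+n,0}.
\end{equation}
Each $u(0)$ is a grading-preserving derivation of $V$. Since $L(-1)V_{(0)}=0$,
skew-symmetry gives
\begin{equation}\label{skew}
u(1)e=P_{e}u,\qquad u(0)\omega=0.
\end{equation}
For $N\ge 2$ let
\[
\z_{N}=\{u\in V_{(1)}\mid u(0)V_{(n)}=0\text{ for all }n<N\},
\]
and put $\h=\z_{2}$ and $\z=\z(V)=\bigcap_{N}\z_{N}$. Thus $\h$ is the center
of $V_{(1)}$, and $\z$ consists of those $u$ for which $u(0)=0$ on $V$.

\begin{defn}
A \emph{factorization} of $V$ is a family $(A^{1},\dots,A^{r})$ of pairwise
commuting graded vertex subalgebras, each containing $\one$, such that the
homomorphism
\[
A^{1}\otimes\cdots\otimes A^{r}\to V,\qquad
a^{1}\otimes\cdots\otimes a^{r}\mapsto Y_{-1}(a^{1})\cdots Y_{-1}(a^{r})\one
\]
is bijective. We then identify $V$ with the tensor product. We call $V$
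\emph{prime} if $V\ne\C\one$ and in every factorization $(A,B)$ one of $A$,
$B$ is $\C\one$. A factorization is \emph{prime} if all its members are prime.
\end{defn}

The definition does not mention $\omega$, so every isomorphism of graded
vertex algebras carries factorizations to factorizations. The next lemma shows
that a factorization is nevertheless a tensor product decomposition of vertex
operator algebras.

\begin{lemma}\label{split}
Let $(A,B)$ be a factorization of $V$.
\begin{enumerate}
\item We have $\omega=\omega_{A}+\omega_{B}$, where $\omega_{A}$ and
$\omega_{B}$ are conformal elements of $A$ and $B$ giving their gradings. Also,
$B$ is both the kernel of $L_{\omega_{A}}(0)$ and the commutant of $A$.
\item For $u\in V_{(1)}$, the operator $u(0)$ preserves each
$A_{(i)}\otimes B_{(j)}$ and annihilates $\omega_{A}$ and $\omega_{B}$.
\item The operator $p=P_{\omega_{A}}$ is the projection onto $A_{(1)}$ along
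$B_{(1)}$. It is self-adjoint and preserves each $\z_{N}$. Moreover,
$\z=\z(A)\oplus\z(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\omega=\alpha+\beta+\sum_{i}a_{i}\otimes b_{i}$ with
$\alpha\in A_{(2)}$, $\beta\in B_{(2)}$, $a_{i}\in A_{(1)}$ and
$b_{i}\in B_{(1)}$. For $v\in A$,
\[
L(0)v=L_{\alpha}(0)v+\sum_{i}\sum_{n\ge1}a_{i}(n)v\otimes b_{i}(-n)\one.
\]
The left-hand side lies in $A$. Hence $L_{\alpha}(0)=L(0)$ on $A$ and
$\sum_{i}a_{i}(1)v\otimes b_{i}=0$. Taking $v=\alpha$ and using (\ref{skew}),
we get $\sum_{i}a_{i}\otimes b_{i}=0$. Thus $\omega=\alpha+\beta$, and
$L_{\alpha}(m)=L(m)$ on $A$ for $m\ge-1$. From $L(1)\omega=0$ we get
$L(1)\alpha=0$, and $L(2)\alpha\in\C\one$ by weight. So $\alpha$ is a conformal
element of $A$, and likewise $\beta$ is one of $B$. The operator
$L_{\alpha}(0)$ acts as $i$ on $A_{(i)}\otimes B$. Its kernel is therefore $B$,
and this kernel contains the commutant of $A$. This proves (1).

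We have an orthogonal decomposition $V_{(1)}=A_{(1)}\oplus B_{(1)}$, and
\[
u(0)=(pu)(0)\otimes1+1\otimes(u-pu)(0).
\]
Together with (\ref{skew}), this gives (2) and (3).
\end{proof}

We now compare two factorizations.

\begin{lemma}\label{offdiag}
Let $(A,B)$ and $(C,D)$ be factorizations of $V$. Put $p=P_{\omega_{A}}$,
$p'=1-p$ and $q=P_{\omega_{C}}$. Then $p'qp$ and $pqp'$ map $V_{(1)}$ into
$\z$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $p'qp$. Let $a\in A_{(1)}$ and $b=p'qa$. We
show by induction on $N$ that $b(0)V_{(N)}=0$, the case $N=0$ being clear. The
derivation $b(0)$ annihilates $A$, and by induction it annihilates all products
of elements of weights less than $N$. So we need only consider $v\in B_{(N)}$.

Write $v=c+d+w$ with $c\in C_{(N)}$, $d\in D_{(N)}$ and
\[
w\in M=\bigoplus_{0<i<N}C_{(i)}\otimes D_{(N-i)}.
\]
Zero modes of weight-one elements preserve these three spaces. By induction
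$b(0)w=0$, so $b(0)v\in C_{(N)}\oplus D_{(N)}$. On the other hand, $a(0)v=0$
implies $(qa)(0)c=a(0)c=0$, and $(qa)(0)d=0$ because $qa\in C$. Since $v\in B$,
we obtain
\[
b(0)v=(qa)(0)v=(qa)(0)w\in M.
\]
Hence $b(0)v=0$.
\end{proof}

\section{Quadratic operators associated to skew-symmetric tensors}

We use matrix notation for elements of $\h\otimes\h$. A tensor
$\sigma=\sum_{i}h_{i}\otimes k_{i}$ acts on $V_{(1)}$ by
$\sigma u=\sum_{i}\langle k_{i},u\rangle h_{i}$, and its transpose is
$\sigma^{t}=\sum_{i}k_{i}\otimes h_{i}$. The formula
\[
(h\otimes k)(h'\otimes k')=\langle k,h'\rangle\,h\otimes k'
\]
defines an associative product. For an operator $P$ preserving $\h$ we write
\[
P\sigma=\sum_{i}Ph_{i}\otimes k_{i},\qquad
\sigma P=\sum_{i}h_{i}\otimes Pk_{i}.
\]
If $P$ is given by a symmetric tensor, these agree with the products just
defined. Note that a tensor need not be determined by its action on $V_{(1)}$.

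Let
\[
W=\{v\in V\mid u(0)v=0\text{ for all }u\in V_{(1)}\}.
\]
This is a graded vertex subalgebra with $W_{(1)}=\h$. In particular, $P_{e}$
preserves $\h$ for $e\in W_{(2)}$. To a symmetric tensor
$S=\sum_{i}h_{i}\otimes k_{i}\in\h\otimes\h$ we associate
\[
[S]=\tfrac12\sum_{i}h_{i}(-1)k_{i}\in W_{(2)}.
\]
By (\ref{affine}) and (\ref{skew}), we have the equalities of operators
\begin{equation}\label{P-values}
P_{[S]}=S,\qquad P_{L(-1)h}=0\quad(h\in\h).
\end{equation}

For a skew-symmetric tensor $\tau=\sum_{i}h_{i}\otimes k_{i}\in\h\otimes\h$,
define
\[
X_{\tau}=\sum_{i}\sum_{n\ge1}\frac1n\,h_{i}(-n)k_{i}(n).
\]
This operator preserves the grading of $V$ and annihilates $\one$. By
(\ref{affine}), for $u\in V_{(1)}$,
\begin{equation}\label{X-current}
[X_{\tau},u(m)]=(\tau u)(m)\quad(m\ne0),\qquad [X_{\tau},u(0)]=0.
\end{equation}
Thus $X_{\tau}$ preserves $W$ and acts on $V_{(1)}$ as $\tau$. For
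$e\in W_{(2)}$ we have
\begin{equation}\label{X-two}
\begin{split}
X_{\tau}e&=\sum_{i}h_{i}(-1)P_{e}k_{i}+\tfrac12\sum_{i}h_{i}(-2)k_{i}(2)e\\
&\in[\tau P_{e}-P_{e}\tau]+L(-1)\h.
\end{split}
\end{equation}

\begin{prop}\label{comm}
Suppose that $v\in V$ satisfies $h_{i}(0)v=k_{i}(0)v=0$ for all $i$. Then
\begin{equation}\label{X-Y}
[X_{\tau},Y(v,x)]=Y(X_{\tau}v,x)
+\sum_{i}\sum_{j\ge1}\frac{(-x)^{-j}}{-j}\,Y(h_{i}(j)v,x)\,k_{i}(0).
\end{equation}
\end{prop}

\begin{proof}
If $u$ is one of the $h_{i}$ or $k_{i}$, the commutator formula gives
\[
[u(n),Y(v,x)]=\sum_{j\ge1}\binom nj x^{n-j}Y(u(j)v,x)
\]
for all integers $n$. Apply this to both factors in $X_{\tau}$. In the terms
coming from $[h_{i}(-n),Y(v,x)]$, interchange $h_{i}$ and $k_{i}$ using
$\tau^{t}=-\tau$, and replace $n$ by $-n$. Since
$\frac1n\binom nj=\frac1j\binom{n-1}{j-1}$, we find that $[X_{\tau},Y(v,x)]$
equals
\begin{align*}
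\sum_{i}\sum_{j\ge1}\frac1j\Bigg(&\sum_{n\ge1}\binom{n-1}{j-1}x^{n-j}
h_{i}(-n)\,Y(k_{i}(j)v,x)\\
&+Y(k_{i}(j)v,x)\sum_{n\le-1}\binom{n-1}{j-1}x^{n-j}h_{i}(-n)\Bigg).
\end{align*}
If the term $n=0$ were included in the last sum, the expression in parentheses
would be the normally ordered product $Y(h_{i}(-j)k_{i}(j)v,x)$. Therefore
\[
[X_{\tau},Y(v,x)]=Y(X_{\tau}v,x)
+\sum_{i}\sum_{j\ge1}\frac{(-x)^{-j}}{j}\,Y(k_{i}(j)v,x)\,h_{i}(0).
\]
Interchanging $h_{i}$ and $k_{i}$ once more gives (\ref{X-Y}).
\end{proof}

\begin{cor}\label{auto}
The operator $e^{X_{\tau}}$ restricts to an automorphism of the graded vertex
algebra $W$. If $\tau\in\z\otimes\z$, it is an automorphism of the graded
vertex algebra $V$. If in addition $L(1)\z=0$, it fixes $\omega$.
\end{cor}

\begin{proof}
By (\ref{X-Y}), $X_{\tau}$ is a derivation of $W$, and of $V$ when
$\tau\in\z\otimes\z$. For $e=\omega$, the first sum in (\ref{X-two}) vanishes
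because $\tau$ is skew-symmetric. The second vanishes under the last
assumption, since $k(2)\omega=-L(1)k$ for $k\in V_{(1)}$.
\end{proof}

\begin{defn}
Let $G(V)$ be the group generated by the operators $e^{X_{\tau}}$ for
skew-symmetric $\tau\in\z\otimes\z$.
\end{defn}

If $(A,B)$ is a factorization and $g\in G(B)$, then $1\otimes g\in G(V)$ by
Lemma \ref{split}(3).

We shall need two components of (\ref{X-Y}). For $\sigma\in\h\otimes\h$, define
an operator $Z(\sigma)$ by linearity and $Z(h\otimes k)=h(-1)k(0)$. Then
\begin{equation}\label{Z}
[X_{\tau},Z(\sigma)]=Z(\tau\sigma),\qquad Z(\h\otimes\z)=0.
\end{equation}
For $e\in W_{(2)}$, the coefficients of $x^{-1}$ and $x^{-2}$ in (\ref{X-Y})
are
\begin{align}
[X_{\tau},L_{e}(-1)]&=L_{X_{\tau}e}(-1)+Z(P_{e}\tau),\label{X-L-1}\\
[X_{\tau},L_{e}(0)]&=L_{X_{\tau}e}(0)
+\sum_{i}\big((P_{e}h_{i})(0)+c_{i}\big)k_{i}(0),\label{X-L0}
\end{align}
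where the scalars $c_{i}$ are given by $h_{i}(2)e=-2c_{i}\one$.

\section{Common refinements of two factorizations}

In this section we assume that $\z$ is isotropic, that is,
$\langle\z,\z\rangle=0$. We fix factorizations $(A,B)$ and $(C,D)$ and keep the
notation $p$, $p'$, $q$ of Lemma \ref{offdiag}.

Let
\[
\J=\{\sigma\in\h\otimes\h\mid \sigma V_{(1)}\subset\z,\
\sigma^{t}V_{(1)}\subset\z\},
\]
and let $\J^{k}$ be the span of the products of $k$ elements of $\J$. A product
of two elements of $\J$ lies in both $\z\otimes\h$ and $\h\otimes\z$. Hence
\begin{equation}\label{J}
\J^{2}\subset\z\otimes\z\subset\J,\qquad \J^{4}=0.
\end{equation}
By Lemma \ref{split}(3), each $\J^{k}$ is stable under left and right
multiplication by $p$ and $q$.

Write $e\in W_{(2)}$ as $\alpha+\beta+\gamma$ with $\alpha\in A_{(2)}$,
$\beta\in B_{(2)}$ and $\gamma\in A_{(1)}\otimes B_{(1)}$. By Lemma
\ref{split}(2), all three components lie in $W$. Applying the zero modes of
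$A_{(1)}$ and of $B_{(1)}$ separately, we see that the tensor $\gamma$ lies in
$\h\otimes\h$. Put
\[
\Gamma(e)=\gamma+\gamma^{t}\in\h\otimes\h.
\]
Then $p\Gamma(e)p=p'\Gamma(e)p'=0$, and
$P_{e}=P_{\alpha}+P_{\beta}+\Gamma(e)$ as operators, where
$P_{\alpha}+P_{\beta}$ commutes with $p$. For symmetric $S\in\h\otimes\h$ and
$h\in\h$,
\begin{equation}\label{Gamma-values}
\Gamma([S])=pSp'+p'Sp,\qquad \Gamma(L(-1)h)=0.
\end{equation}

\begin{lemma}\label{idem}
Suppose that $e\in W_{(2)}$ satisfies $L_{e}(0)e=2e$, that $P_{e}-q$ is given
by a symmetric tensor in $\J$, and that $\Gamma(e)\in\J^{k}$. Then
\[
\Gamma(e)\equiv q\Gamma(e)+\Gamma(e)q,\qquad q\Gamma(e)q\equiv0
\pmod{\J^{k+1}}.
\]
\end{lemma}

\begin{proof}
We compute the component of $L_{e}(0)e$ in $A_{(1)}\otimes B_{(1)}$. The
operator $L_{\alpha}(0)+L_{\beta}(0)$ contributes
$P_{\alpha}\gamma+\gamma P_{\beta}$. If $\gamma=\sum_{i}a_{i}\otimes b_{i}$,
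then $L_{\gamma}(0)=\sum_{i,n}a_{i}(n)b_{i}(-n)$. By (\ref{skew}), it
contributes $P_{\alpha}\gamma$ when applied to $\alpha$ and $\gamma P_{\beta}$
when applied to $\beta$. Applied to $\gamma$, it contributes
$\sum_{i}a_{i}(0)b_{i}(0)\gamma=0$. Thus
$\gamma=P_{\alpha}\gamma+\gamma P_{\beta}$. Adding the transpose gives
\[
\Gamma(e)=P\Gamma(e)+\Gamma(e)P,\qquad P=P_{\alpha}+P_{\beta}.
\]
Since $P-q=P_{e}-q-\Gamma(e)$ is given by a symmetric tensor in $\J$, the first
congruence follows. Multiplying it by $q$ on the left gives the second.
\end{proof}

From now on we write $\Gamma=\Gamma(\omega_{C})$. As an operator,
$\Gamma=p'qp+pqp'$. So $\Gamma\in\J$ by Lemma \ref{offdiag}, and Lemma
\ref{idem} gives
\begin{equation}\label{Gamma-cong}
q\Gamma q\equiv0,\qquad
\Gamma\equiv q\Gamma(1-q)+(1-q)\Gamma q\pmod{\J^{2}}.
\end{equation}
We first remove $\Gamma$ by an operator which is not yet known to be an
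automorphism of $V$.

\begin{lemma}\label{straighten}
There are skew-symmetric tensors $\tau_{k}\in\J^{k}$ for $k=1,2,3$, with
$\tau_{1}=q\Gamma-\Gamma q$, such that for
\[
g=e^{X_{\tau_{3}}}e^{X_{\tau_{2}}}e^{X_{\tau_{1}}},\qquad f=g\omega_{C},
\]
we have $f\in A_{(2)}\oplus B_{(2)}$, and $P_{f}-q$ is given by a symmetric
tensor in $\J$.
\end{lemma}

\begin{proof}
Suppose that $e$ satisfies the hypotheses of Lemma \ref{idem} for some
$k\ge1$. Put $\tau=q\Gamma(e)-\Gamma(e)q\in\J^{k}$ and $e'=\exp(X_{\tau})e$. We
claim that $e'$ satisfies these hypotheses for $k+1$.

By Corollary \ref{auto} applied to $W$, we have $L_{e'}(0)e'=2e'$. By
(\ref{X-two}) and (\ref{P-values}), for $j\ge1$,
\begin{equation}\label{powers}
X_{\tau}^{j}e\in[S_{j}]+L(-1)\h,
\end{equation}
where $S_{1}=\tau P_{e}-P_{e}\tau$ and $S_{j+1}=\tau S_{j}-S_{j}\tau$. Each
$S_{j}$ is symmetric and lies in $\J^{jk}$. Hence $e'\in e+[S]+L(-1)\h$ for a
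symmetric $S\in\J^{k}$ with
\[
S\equiv\tau q-q\tau=2q\Gamma(e)q-q\Gamma(e)-\Gamma(e)q\equiv-\Gamma(e)
\pmod{\J^{k+1}},
\]
where the last step uses Lemma \ref{idem}. Then $P_{e'}=P_{e}+S$, and
$\Gamma(e')\in\J^{k+1}$ by (\ref{Gamma-values}). This proves the claim. Apply
it three times, starting from $e=\omega_{C}$, and use $\J^{4}=0$.
\end{proof}

We fix these $g$ and $f$, and put
\[
\sigma=q\tau_{1}=q\Gamma(1-q)\in\J.
\]
The operator $g$ preserves the grading. By (\ref{X-current}), it commutes with
$u(0)$ for every $u\in V_{(1)}$.

\begin{lemma}\label{conj}
Suppose that $\Gamma\in\z_{N}\otimes\z_{N}$ for some $N\ge2$. Then
\begin{align}
gL_{\omega_{C}}(-1)g^{-1}&=L_{f}(-1)+Z(\sigma),\label{conj-1}\\
gL_{\omega_{C}}(0)g^{-1}&=L_{f}(0)+R,\label{conj0}
\end{align}
where $R$ preserves each $A_{(i)}\otimes B_{(j)}$ and vanishes on it when
$i,j<N$.
\end{lemma}

\begin{proof}
Put $X=X_{\tau_{1}}$ and $e_{j}=X^{j}\omega_{C}$. By (\ref{X-L-1}),
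\[
[X,L_{e_{j}}(-1)]=L_{e_{j+1}}(-1)+Z(P_{e_{j}}\tau_{1}).
\]
For $j=0$ the last term is $Z(\sigma)$. For $j\ge1$ it is zero, because
$P_{e_{j}}\tau_{1}\in\J^{2}$ by (\ref{powers}). By (\ref{Z}) and (\ref{J}),
$Z(\sigma)$ commutes with all three operators $X_{\tau_{k}}$. Hence
\[
e^{X}L_{\omega_{C}}(-1)e^{-X}=L_{e^{X}\omega_{C}}(-1)+Z(\sigma).
\]
Since $\tau_{2},\tau_{3}\in\z\otimes\z$, the other two factors of $g$ are
automorphisms of the vertex algebra $V$. This proves (\ref{conj-1}).

We have $\tau_{1}\in\z_{N}\otimes\z_{N}$, and the $X_{\tau_{k}}$ commute with
all zero modes of weight-one elements. The same computation with (\ref{X-L0})
therefore gives (\ref{conj0}), where $R$ is a linear combination of operators
$k(0)$ and $u(0)k(0)$ with $k\in\z_{N}$ and $u\in V_{(1)}$. These operators
have the stated properties.
\end{proof}

The following result is the main step of the proof.

\begin{prop}\label{central}
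The tensor $\Gamma$ lies in $\z\otimes\z$.
\end{prop}

\begin{proof}
We know that $\Gamma\in\z_{2}\otimes\z_{2}$. We assume that
$\Gamma\in\z_{N}\otimes\z_{N}$ for some $N\ge2$ and prove that
$\Gamma\in\z_{N+1}\otimes\z_{N+1}$. Write $f=\alpha+\beta$ with
$\alpha\in A_{(2)}$ and $\beta\in B_{(2)}$.

Let $d\in D_{(N)}$ and $v=gd$, and let $v_{i,j}$ be the component of $v$ in
$A_{(i)}\otimes B_{(j)}$. Both $L_{\omega_{C}}(0)$ and $L_{\omega_{C}}(-1)$
annihilate $d$. By Lemma \ref{conj},
\begin{equation}\label{two-eq}
(L_{f}(0)+R)v=0,\qquad (L_{f}(-1)+Z(\sigma))v=0.
\end{equation}
The component of the first equation in $A_{(1)}\otimes B_{(N-1)}$ is
\[
(L_{\alpha}(0)\otimes1+1\otimes L_{\beta}(0))v_{1,N-1}=0.
\]
In weights less than $N$ we have $L_{f}(0)=gL_{\omega_{C}}(0)g^{-1}$, which is
diagonalizable with eigenvalues in $\N$. The subspaces $A_{(1)}$ and
$B_{(N-1)}$ are invariant under $L_{f}(0)$, which acts on them as
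$L_{\alpha}(0)$ and $L_{\beta}(0)$, respectively. So these two restrictions are
also diagonalizable with eigenvalues in $\N$. It follows that each of the two
terms above annihilates $v_{1,N-1}$. In particular,
\begin{equation}\label{killed}
(P_{f}\otimes1)v_{1,N-1}=0.
\end{equation}

Define a linear map
\[
\Phi:\h\otimes\h\to V_{(1)}\otimes V,\qquad
\Phi(h\otimes k)=h\otimes k(0)v.
\]
It vanishes on $\J^{2}$ by (\ref{J}). For $k\in\z_{N}$ we have
$k(0)v=k(0)v_{N,0}+k(0)v_{0,N}$, and the second term equals $(p'k)(0)v$. Since
$N\ge2$, the component of $Z(\sigma)v$ in $A_{(1)}\otimes B_{(N)}$ is therefore
$\Phi(p\sigma p')$. As $L_{\alpha}(-1)\one=0$, this component of the second
equation in (\ref{two-eq}) reads
\[
(1\otimes L_{\beta}(-1))v_{1,N-1}+\Phi(p\sigma p')=0.
\]
Applying $P_{f}\otimes1$ and using (\ref{killed}), we get
$\Phi(P_{f}p\sigma p')=0$. Now $P_{f}$ commutes with $p$, and
$P_{f}\sigma\equiv q\sigma=\sigma$ modulo $\J^{2}$. Hence
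$\Phi(p\sigma p')=0$. Interchanging $A$ and $B$ gives $\Phi(p'\sigma p)=0$.

By (\ref{Gamma-cong}), $\sigma\equiv q\Gamma\equiv P_{f}\Gamma$ modulo
$\J^{2}$. Since $p\Gamma p=p'\Gamma p'=0$ and $P_{f}$ commutes with $p$, the
tensors $p\sigma p$ and $p'\sigma p'$ lie in $\J^{2}$. We conclude that
$\Phi(\sigma)=0$.

Write $\sigma=\sum_{i}h_{i}\otimes k_{i}$ with the $h_{i}$ linearly
independent. Then $k_{i}\in D_{(1)}\cap\z_{N}$, and we have shown that
$k_{i}(0)gd=0$ for all $d\in D_{(N)}$. Since $g$ commutes with $k_{i}(0)$, this
derivation annihilates $D_{(N)}$. It also annihilates $C$ and all elements of
weights less than $N$, so it annihilates $V_{(N)}$. Thus
\[
q\Gamma(1-q)\in\h\otimes\z_{N+1}.
\]
By Lemma \ref{split}(1), $\Gamma(\omega_{D})=-\Gamma$. So the same argument for
the factorization $(D,C)$ gives $(1-q)\Gamma q\in\h\otimes\z_{N+1}$. By
(\ref{Gamma-cong}) and (\ref{J}), $\Gamma\in\h\otimes\z_{N+1}$. Since $\Gamma$
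is symmetric, it lies in $\z_{N+1}\otimes\z_{N+1}$.
\end{proof}

\begin{thm}\label{refine}
Suppose that $\z$ is isotropic, and let $(A,B)$ and $(C,D)$ be factorizations
of $V$. Then there is $g\in G(V)$ such that
\begin{align*}
gC&=(A\cap gC)\otimes(B\cap gC),& A&=(A\cap gC)\otimes(A\cap gD),\\
gD&=(A\cap gD)\otimes(B\cap gD),& B&=(B\cap gC)\otimes(B\cap gD).
\end{align*}
\end{thm}

\begin{proof}
By Proposition \ref{central}, $\tau_{1}\in\z\otimes\z$. So the operator $g$ of
Lemma \ref{straighten} belongs to $G(V)$. The operators
\[
L_{f}(0)=gL_{\omega_{C}}(0)g^{-1},\qquad
L(0)-L_{f}(0)=gL_{\omega_{D}}(0)g^{-1}
\]
are diagonalizable with eigenvalues in $\N$, and their kernels are $gD$ and
$gC$. Since $f\in A_{(2)}\oplus B_{(2)}$, each has the form
$H_{A}\otimes1+1\otimes H_{B}$, where $H_{A}$ and $H_{B}$ are its restrictions
to $A$ and $B$. Its kernel is therefore $\ker H_{A}\otimes\ker H_{B}$. This
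gives the formulas for $gC$ and $gD$.

It follows that $V=A'\otimes B'$, where $A'\subset A$ and $B'\subset B$ are the
right-hand sides of the two remaining formulas. Since $V=A\otimes B$, we have
$A'=A$ and $B'=B$.
\end{proof}

\section{Unique factorization and cancellation}

We now drop the assumption that $\z$ is isotropic. For $z\in\z$ with
$\langle z,z\rangle=1$, let $M(z)$ be the Heisenberg vertex algebra generated
by $z$. A graded module of level one for the Heisenberg Lie algebra, with
grading bounded below, is the tensor product of the Fock space and the subspace
annihilated by the positive modes \cite[Theorem 1.7.3]{FLM}. Since $z(0)=0$,
this subspace of $V$ is the commutant of $M(z)$. So $M(z)$ and its commutant
form a factorization of $V$. In particular, a prime algebra $A$ either has the
form $M(z)$ or has isotropic $\z(A)$. In the first case we call it a
\emph{Heisenberg factor}.

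\begin{lemma}\label{heis}
Any two prime factorizations of $V$ have the same number of Heisenberg factors.
Some element of $G(V)$ carries the Heisenberg factors of the first to those of
the second.
\end{lemma}

\begin{proof}
Let $M(z_{1}),\dots,M(z_{l})$ be the Heisenberg factors of the first
factorization, and let $\mathfrak a$ be the span of the orthonormal vectors
$z_{i}$. By Lemma \ref{split}(3), $\z$ is the orthogonal sum of $\mathfrak a$
and an isotropic subspace. That subspace must be the radical $\mathfrak r$ of
the form on $\z$. Thus $l$ is the rank of this form.

Let $z_{1}',\dots,z_{l}'$ be the corresponding vectors for the second
factorization. Their projections to $\mathfrak a$ along $\mathfrak r$ form an
orthonormal basis. The operators $e^{X_{\tau}}$ for skew-symmetric
$\tau\in\mathfrak a\otimes\mathfrak a$ generate a group acting on $\mathfrak a$
as $SO(\mathfrak a)$. After changing the sign of $z_{1}'$ if necessary and
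applying an element of this group, we may assume that $z_{i}'=z_{i}+r_{i}$ with
$r_{i}\in\mathfrak r$. Put
$\tau=\sum_{i}(r_{i}\otimes z_{i}-z_{i}\otimes r_{i})$. Then $\tau z_{i}=r_{i}$
and $\tau r_{i}=0$, so $e^{X_{\tau}}z_{i}=z_{i}'$.
\end{proof}

We can now prove our main result.

\begin{thm}\label{main}
Let $V$ be a vertex operator algebra of CFT type. Then $V$ has a prime
factorization. If $(A^{1},\dots,A^{r})$ and $(C^{1},\dots,C^{s})$ are prime
factorizations, then $r=s$, and there are $g\in G(V)$ and a permutation $\pi$
such that
\[
gC^{i}=A^{\pi(i)}\qquad(1\le i\le r).
\]
In particular, $C^{i}\cong A^{\pi(i)}$ as graded vertex algebras. If
$L(1)\z=0$, then $g$ fixes $\omega$, and these are isomorphisms of vertex
operator algebras.
\end{thm}

\begin{proof}
For $V=\C\one$ we take the empty factorization. A factor other than $\C\one$
has a nonzero conformal element. So a factorization has at most $\dim V_{(2)}$
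such factors, and one with the largest possible number of them gives a prime
factorization.

For uniqueness, Lemma \ref{heis} allows us to assume that the two
factorizations have the same Heisenberg factors. The remaining factors then
give two prime factorizations of the commutant $U$ of these Heisenberg factors,
and $\z(U)$ is isotropic. Elements of $G(U)$ extend to elements of $G(V)$
acting trivially on the Heisenberg factors. So we may assume that $\z$ is
isotropic.

We claim that if $(C,D)$ is a factorization with $C$ prime, then $gC=A^{i}$ for
some $i$ and some $g\in G(V)$. We use induction on $r$. Apply Theorem
\ref{refine} with $A=A^{1}$ and $B=A^{2}\otimes\cdots\otimes A^{r}$. Since $gC$
is prime, it equals $A\cap gC$ or $B\cap gC$. In the first case it is a factor
of the prime algebra $A^{1}$, so $gC=A^{1}$. In the second case it is a factor
of $B$, and the induction hypothesis for $B$ proves the claim.

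By the claim, we may assume after renumbering that $C^{1}=A^{1}$. Then
$(A^{2},\dots,A^{r})$ and $(C^{2},\dots,C^{s})$ are prime factorizations of the
commutant of $A^{1}$. Induction on $r$ gives $r=s$ and the required $g$ and
$\pi$.

Finally, suppose that $L(1)\z=0$ for the original algebra $V$. Then
$g\omega=\omega$ by Corollary \ref{auto}. Comparing components in
$\bigoplus_{i}A^{i}_{(2)}$, we get $g\omega_{C^{i}}=\omega_{A^{\pi(i)}}$.
\end{proof}

Let $\mathcal V$ be the class of vertex operator algebras $V$ of CFT type with
$L(1)\z(V)=0$. It contains all those with $L(1)V_{(1)}=0$. By Lemma
\ref{split}, it is closed under tensor products and under passing to factors.
Counting prime factors, we obtain:

\begin{cor}\label{cancel}
The isomorphism classes in $\mathcal V$ form a free commutative monoid under
tensor product, with the prime ones as a basis. In particular, for
$U,V,V'\in\mathcal V$ and $n\ge1$, each of
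\[
U\otimes V\cong U\otimes V',\qquad V^{\otimes n}\cong(V')^{\otimes n}
\]
implies $V\cong V'$. The same statements hold for all vertex operator algebras
of CFT type if isomorphisms are taken to be isomorphisms of graded vertex
algebras. \qed
\end{cor}

\begin{cor}\label{aut}
Let $V=(U^{1})^{\otimes n_{1}}\otimes\cdots\otimes(U^{m})^{\otimes n_{m}}$,
where the $U^{i}\in\mathcal V$ are prime and pairwise nonisomorphic. Then
\[
\Aut(V)=G(V)\cdot\prod_{i=1}^{m}\big(\Aut(U^{i})\wr S_{n_{i}}\big).
\]
If $V$ is $C_{2}$-cofinite and the form on $V_{(1)}$ is nondegenerate, then
$G(V)$ is trivial, and the prime factors of $V$ are unique as subalgebras.
\end{cor}

\begin{proof}
An automorphism carries the given prime factorization to another one. By
Theorem \ref{main}, its composition with a suitable element of $G(V)$ permutes
the given factors. This proves the formula.

For the second statement, suppose that $0\ne z\in\z$, and choose
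$u\in V_{(1)}$ with $\langle z,u\rangle=1$. Since $z(0)=0$, the commutator
formula shows that $z(1)$ is a derivation of $V$. It induces a derivation of
the nonzero commutative algebra $V/C_{2}(V)$ sending the class $\bar u$ to $1$.
This algebra is graded and finite dimensional, so there is a least $k\ge1$ with
$\bar u^{k}=0$. Applying the derivation gives $k\bar u^{k-1}=0$, a
contradiction. Hence $\z=0$.
\end{proof}

The second statement applies to every self-contragredient $C_{2}$-cofinite
vertex operator algebra of CFT type. Indeed, such an algebra satisfies
$L(1)V_{(1)}=0$ by \cite{Li1}, and its invariant form restricts to a nonzero
multiple of $\langle\cdot,\cdot\rangle$ on $V_{(1)}$.

We close with two examples. The first shows that the group $G(V)$ is needed
even when there is no Heisenberg factor.

\begin{exam}
Let $\mathfrak g$ be the Lie algebra with basis $J,P_{1},P_{2},K$, with $K$
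central and
\[
[J,P_{1}]=P_{2},\qquad [J,P_{2}]=-P_{1},\qquad [P_{1},P_{2}]=K.
\]
Give it the invariant symmetric form for which
$\langle P_{i},P_{j}\rangle=\delta_{ij}$, $\langle J,K\rangle=1$ and the other
pairings of basis vectors vanish. Its universal affine vertex algebra $U$ has a
conformal element for which $L(1)U_{(1)}=0$ \cite{NW}. The algebra $U$ is
generated by $U_{(1)}=\mathfrak g$, and every nonzero ideal of $\mathfrak g$
contains $K$. So $U$ is prime.

In $V=U\otimes U$, write $J$ and $K$ for these elements of the first factor and
$K'$ for the central element of the second. Put $\tau=K'\otimes K-K\otimes K'$.
Then $e^{tX_{\tau}}J=J+tK'$. Hence the subalgebras
$e^{tX_{\tau}}(U\otimes\one)$, $t\in\C$, are pairwise distinct prime factors of
$V$.
\end{exam}

The second example shows that the condition $L(1)\z=0$ cannot be omitted if the
conformal elements are to be preserved.

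\begin{exam}
For $\lambda\in\C$, let $M_{\lambda}$ be the Heisenberg vertex algebra $M(z)$
with conformal element $\frac12z(-1)z+\lambda z(-2)\one$. It is prime and has
central charge $1-12\lambda^{2}$. The isomorphism class of
$M_{\lambda_{1}}\otimes\cdots\otimes M_{\lambda_{n}}$ depends only on the orbit
of $(\lambda_{1},\dots,\lambda_{n})$ under $O(n,\C)$, and vectors of the same
nonzero square length lie in one orbit. Thus
\[
M_{3}\otimes M_{4}\cong M_{0}\otimes M_{5},
\]
although the four factors have different central charges. Similarly,
\[
(M_{1}\otimes M_{\sqrt{-1}})\otimes M_{1}\cong(M_{0}\otimes M_{0})\otimes M_{1}.
\]
But $M_{1}\otimes M_{\sqrt{-1}}$ and $M_{0}\otimes M_{0}$ are not isomorphic as
vertex operator algebras, since $L(1)$ vanishes on the weight-one space of the
second and not on that of the first. So both unique factorization and
cancellation fail for general vertex operator algebras of CFT type. By Theorem
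\ref{main}, the failure concerns only the conformal elements.
\end{exam}

\begin{thebibliography}{FLM}

\bibitem[A]{A} V. V. Astrakhantsev, Decomposability of metrizable Lie algebras,
\emph{Funct. Anal. Appl.} \textbf{12} (1978), 210--212.

\bibitem[DM]{DM} C. Dong and G. Mason, Local and semilocal vertex operator
algebras, \emph{J. Algebra} \textbf{280} (2004), 350--366.

\bibitem[FS]{FS} J. M. Figueroa-O'Farrill and S. Stanciu, On the structure of
symmetric self-dual Lie algebras, \emph{J. Math. Phys.} \textbf{37} (1996),
4121--4134.

\bibitem[FHL]{FHL} I. Frenkel, Y.-Z. Huang and J. Lepowsky, On axiomatic
approaches to vertex operator algebras and modules, \emph{Mem. Amer. Math.
Soc.} \textbf{104} (1993), no.~494.

\bibitem[FLM]{FLM} I. Frenkel, J. Lepowsky and A. Meurman, \emph{Vertex
Operator Algebras and the Monster}, Academic Press, 1988.

\bibitem[HM]{HM} H. Hauser and G. M\"uller, The cancellation property for
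direct products of analytic space germs, \emph{Math. Ann.} \textbf{286} (1990),
209--223.

\bibitem[Hu]{Hu} Y.-Z. Huang, Generalized twisted modules associated to general
automorphisms of a vertex operator algebra, \emph{Comm. Math. Phys.}
\textbf{298} (2010), 265--292.

\bibitem[K]{K} M. Kneser, Zur Theorie der Kristallgitter, \emph{Math. Ann.}
\textbf{127} (1954), 105--106.

\bibitem[Li1]{Li1} H. Li, Symmetric invariant bilinear forms on vertex operator
algebras, \emph{J. Pure Appl. Algebra} \textbf{96} (1994), 279--297.

\bibitem[Li2]{Li2} H. Li, The physics superselection principle in vertex
operator algebra theory, \emph{J. Algebra} \textbf{196} (1997), 436--457.

\bibitem[Lia]{Lia} B. H. Lian, On the classification of simple vertex operator
algebras, \emph{Comm. Math. Phys.} \textbf{163} (1994), 307--357.

\bibitem[NW]{NW} C. R. Nappi and E. Witten, Wess--Zumino--Witten model based on
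a nonsemisimple group, \emph{Phys. Rev. Lett.} \textbf{71} (1993), 3751--3753.

\end{thebibliography}

\end{document}
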